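\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Non-realizability of finite index subgroups of the braid group as area-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lei Chen proved that for $n\ge 9$ the pure braid group $PB_n$ does not lift to the group of area-preserving homeomorphisms of the disk with $n$ marked points. We give a short and elementary proof, which works for all $n\ge 4$ and for every finite index subgroup of $B_n$. The main tools are the contraction mapping principle and the strict convexity of the $L^2$ norm.
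\end{abstract}

\maketitle

\section{Introduction}

Mark $n$ points in the interior of the closed disk $D^2$. We write $\Homeo_+(D^2_n)$ for the group of homeomorphisms of $D^2$ that are the identity on $\partial D^2$ and permute the marked points, and $\Homeo^a_+(D^2_n)$ for its area-preserving subgroup. Passing to isotopy classes gives homomorphisms onto the braid group,
\[
p_n:\Homeo_+(D^2_n)\to B_n,\qquad p_n^a:\Homeo_+^a(D^2_n)\to B_n .
\]
A \emph{realization} of a subgroup $\Gamma<B_n$ is a homomorphic section over $\Gamma$. For large $n$, the group $B_n$ itself has no realization. This is due to Salter--Tshishiku \cite{ST} for diffeomorphisms and to Chen \cite{Chen19} for homeomorphisms. Neither proof applies to the pure braid group $PB_n$, the kernel of the action of $B_n$ on the marked points. Mann--Tshishiku \cite[Question 3.12]{MT} raised the following problem.

\begin{qu}[Realization of finite index subgroups]\label{problem}
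Let $n\ge4$. Can some finite index subgroup of $B_n$, for instance $PB_n$, be realized by diffeomorphisms or by homeomorphisms?
\end{qu}

Chen \cite[Theorem 1.2]{Chen21} showed that $p_n^a$ has no section over $PB_n$ when $n\ge 9$. We give a simpler proof, which yields the following stronger statement.

\begin{thm}\label{main}
Let $n\ge 4$. Then $p_n^a$ has no section over any finite index subgroup of $B_n$. In particular, $PB_n$ has no realization by area-preserving homeomorphisms.
\end{thm}

The bound on $n$ is sharp. Indeed, $PB_1$ and $PB_2$ are free, and $PB_3$ is the direct product of a free group on two Dehn twists with the group generated by the boundary twist. One realizes $PB_3$ by area-preserving twists, with the boundary twist supported in a collar that the other two avoid. Our proof needs an invariant measure, so it does not settle Problem \ref{problem} for general homeomorphisms.

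\para{Comparing with the method in \cite{Chen21}}
The proof in \cite{Chen21} builds on Chen--Markovic \cite{CM}. It uses Markovic's minimal decompositions \cite{Mar}, prime ends, and theorems of Poincar\'e--Birkhoff, Handel, Franks--Le Calvez and Matsumoto on rotation numbers. We use none of these. Instead, we compare the semiconjugacies of several conjugates of one Anosov braid in the $L^2$ norm.

Three ingredients come from earlier work. Lemma \ref{franks} is one coordinate of Franks' semiconjugacy \cite{Fr}; the idea of using such semiconjugacies in realization problems is Markovic's \cite{Mar} (see also \cite{FH}). Lifting braids to a branched double cover is classical \cite[Section 9.4]{FM}, and is also a step in \cite{Chen21}. The relations in Lemma \ref{relation} come from the well-known action of $B_4$ on a free group of rank two; see Kassel--Reutenauer \cite[Section 1]{KR} and the references there. We prove what we need of all three.

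\para{Organization of the paper}
\begin{itemize}
\item Section 2 attaches an eigenfunction to a torus homeomorphism in an Anosov class;
\item Section 3 turns a realization into a family of such eigenfunctions;
\item Section 4 applies a maximum principle to this family and proves Theorem \ref{main}.
\end{itemize}

\section{Eigenfunctions of torus homeomorphisms}

Let $\Lambda=2\Z^2$ and $T=\R^2/\Lambda$. A function, set or measure on $\R^2$ is \emph{periodic} if it is invariant under translation by $\Lambda$. A homeomorphism $f$ of $\R^2$ has \emph{linear part} $L\in\SL_2(\Z)$ if $f(x+v)=f(x)+Lv$ for all $x\in\R^2$ and $v\in\Lambda$.

Throughout this section we fix a matrix $A\in\SL_2(\Z)$ with an eigenvalue $\lambda>1$, and a nonzero linear form $\ell$ with $\ell\circ A=\lambda\ell$. We also fix a periodic Borel measure $\mu$ on $\R^2$ that is finite on compact sets and positive on nonempty open sets.

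\subsection{The eigenfunction}
Let $\mathcal U$ be the set of continuous functions $u:\R^2\to\R$ such that $u-\ell$ is periodic. It is complete for the metric $\sup|u-u'|$.

\begin{lem}[Franks]\label{franks}
If $f$ has linear part $A$, then there is a unique $u\in\mathcal U$ with $u\circ f=\lambda u$. It is given by $u=\lim_{k\to\infty}\lambda^{-k}\,\ell\circ f^k$.
\end{lem}

\begin{proof}
The map $u\mapsto\lambda^{-1}u\circ f$ sends $\mathcal U$ to itself and contracts distances by the factor $\lambda^{-1}$.
\end{proof}

We call $u$ the \emph{eigenfunction} of $f$.

\subsection{Invariant open sets}

\begin{lem}\label{essential}
Let $f$ be a $\mu$-preserving homeomorphism with linear part $A$ and eigenfunction $u$. Let $U$ be a component of a periodic open set. Suppose that $f(U)=U$ and that $u$ is not identically zero on $U$. Then $U+v=U=U+Av$ for some nonzero $v\in\Lambda$.
\end{lem}

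\begin{proof}
Choose $t>0$ so that the open set $U_t=\{x\in U:|u(x)|>t\}$ is nonempty. Since $f(U_t)=U_{\lambda t}$, the decreasing sets $U_{\lambda^kt}$, $k\ge0$, all have the same positive measure. Their intersection is empty, so $\mu(U)=\infty$. Hence $U$ does not inject into $T$, which means that $U$ meets $U+v$ for some nonzero $v\in\Lambda$. These two sets are components of the same open set, so $U+v=U$. Applying $f$ gives $U+Av=U$.
\end{proof}

The following proposition will supply the final contradiction.

\begin{prop}\label{obstruction}
Let $f,f'$ be $\mu$-preserving homeomorphisms with linear part $A$ and a common fixed point $z$. Let $u,u'$ be their eigenfunctions, and suppose that $\eta=u-u'$ satisfies
\[
\eta(x)+\eta(-x)=2\qquad\text{for all }x\in\R^2 .
\]
Then $\eta$ is not invariant under both $f$ and $f'$.
\end{prop}

\begin{proof}
Suppose it is. The function $\eta$ is periodic and $\eta(0)=1$. Since $z$ is fixed, $u(z)=u'(z)=0$, so $\eta(z)=0$. Let $U$ be the component of $\{\eta<1\}$ containing $z$. It is invariant under $f$ and $f'$. Its boundary is nonempty and $\eta=1$ there, so $u$ and $u'$ do not both vanish identically on $U$. By Lemma \ref{essential}, $U+v=U=U+Av$ for some nonzero $v\in\Lambda$.

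Join $z$ to $z+v$ by a path in $U$, and join $-z$ to $-z-Av$ by a path in $-U$. These paths project to loops in $T$. The loops are disjoint, because $\eta<1$ on $U$ and $\eta>1$ on $-U$. But their homology classes $v$ and $-Av$ are linearly independent, since $A$ has no rational eigenvector. So their algebraic intersection number is nonzero, a contradiction.
\end{proof}

\section{The braid group on four strands}

\subsection{Two relations}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard half twists generating $B_4$, and set
\[
a=\sigma_1\sigma_3^{-1},\qquad b=\sigma_2^{-1}a\sigma_2a^{-1},\qquad \phi=\sigma_1\sigma_2^{-1}.
\]

\begin{lem}\label{relation}
We have $\phi a\phi^{-1}=aba$ and $\phi b\phi^{-1}=ab$.
\end{lem}

\begin{proof}
Put $d=\sigma_1\sigma_2$, so that $d\sigma_1d^{-1}=\sigma_2$. The element $\sigma_2b=\sigma_1(\sigma_3^{-1}\sigma_2\sigma_3)\sigma_1^{-1}=d\sigma_3d^{-1}$ commutes with $d\sigma_1d^{-1}=\sigma_2$. Together with the definition of $b$, this gives
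\[
\sigma_2^{-1}a\sigma_2=ba,\qquad \sigma_2^{-1}b\sigma_2=b .
\]
Next, $a$ commutes with $\sigma_1$ and $b=(\sigma_3\sigma_2)^{-1}d\,a^{-1}$. So $b\sigma_1b^{-1}=(\sigma_3\sigma_2)^{-1}\sigma_2(\sigma_3\sigma_2)=\sigma_3$, that is, $b\sigma_1^{-1}=\sigma_3^{-1}b$. Therefore
\[
\sigma_1a\sigma_1^{-1}=a,\qquad \sigma_1b\sigma_1^{-1}=ab .
\]
The lemma follows by composing the two conjugations.
\end{proof}

\subsection{Lifting through a branched cover}
Let $\Delta$ be the group of maps $x\mapsto\pm x+v$ with $v\in\Lambda$. The quotient $\R^2/\Delta$ is a sphere, obtained by doubling the unit square, and the quotient map is branched exactly at $\Z^2$. We identify this sphere with $D^2/\partial D^2$ in such a way that the four corners are the marked points, the top, right and bottom sides of the square are the arcs of $\sigma_1,\sigma_2,\sigma_3$, and the collapsed boundary is the image of
\[
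z=(\tfrac12,\tfrac12).
\]
Thus $\R^2$ is the orbifold universal cover of a sphere with four cone points of order two. Every $f\in\Homeo_+(D^2_4)$ lifts to $\R^2$, and its lifts normalize $\Delta$. Since $\Delta$ acts simply transitively on the fiber containing $z$, exactly one lift $\widetilde f$ fixes $z$. The map $f\mapsto\widetilde f$ is a homomorphism.

\begin{lem}\label{affine}
There is a homomorphism $\alpha$ from $B_4$ to the group of affine maps of $\Z^2$ with the following properties.
\begin{enumerate}
\item If $f$ represents $g\in B_4$ and $\alpha(g)(x)=Lx+c$, then $\widetilde f$ has linear part $L$, and $\widetilde f(x)+\widetilde f(-x)=2c$ for all $x\in\R^2$.
\item The maps $\alpha(a)$ and $\alpha(b)$ are the translations by $(1,0)$ and $(0,1)$, and $\alpha(\phi)$ is the linear map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
\end{enumerate}
\end{lem}

\begin{proof}
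Isotopies lift, so the restriction of $\widetilde f$ to the discrete invariant set $\Z^2$ depends only on the class $g$ of $f$. Call this restriction $\alpha(g)$.

To compute it, let $\tau:\R\to\R$ be the continuous function that is zero on $[-\frac23,\frac23]$, is affine on $[\frac23,\frac43]$, and satisfies $\tau(t+2)=\tau(t)+2$. The three shears sending $(x_1,x_2)$ to
\[
(x_1+\tau(x_2),\,x_2),\qquad (x_1,\,x_2-\tau(x_1)),\qquad (x_1+\tau(x_2-1),\,x_2)
\]
normalize $\Delta$ and are the identity near $z$. They descend to half twists, all of the same handedness, about the top, right and bottom sides of the square. We choose the orientation of our identification so that these half twists are $\sigma_1,\sigma_2,\sigma_3$ rather than their inverses. As $\tau$ fixes every integer, $\alpha(\sigma_1),\alpha(\sigma_2),\alpha(\sigma_3)$ send $(x_1,x_2)$ to
\[
(x_1+x_2,\,x_2),\qquad (x_1,\,x_2-x_1),\qquad (x_1+x_2-1,\,x_2).
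\]
Hence every $\alpha(g)$ is affine with linear part in $\SL_2(\Z)$, and (2) follows by substitution.

For (1), let $\delta\in\Delta$. The affine maps $\widetilde f\delta\widetilde f^{-1}\in\Delta$ and $\alpha(g)\delta\alpha(g)^{-1}$ agree on $\Z^2$, so they are equal. Now take $\delta(x)=x+v$ and $\delta(x)=-x$.
\end{proof}

\subsection{The eigenfunctions of a realization}\label{setup}
Suppose, for a contradiction, that Theorem \ref{main} fails for some $n\ge4$. Restrict the section to the braids that lie in the standard subgroup $B_4<B_n$, and forget the last $n-4$ marked points. This gives a realization
\[
\mathcal E:\Gamma\to\Homeo_+^a(D^2_4)
\]
of a finite index subgroup $\Gamma<B_4$. After shrinking $\Gamma$, we may assume that it is normal in $B_4$.

For $g\in\Gamma$, let $\hat g$ be the lift of $\mathcal E(g)$ that fixes $z$. This is an action of $\Gamma$ on $\R^2$. It preserves the measure $\mu$ obtained by pulling back the area of the disk, and $\mu$ satisfies the assumptions of Section 2.

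Choose $m\ge1$ with $\psi=\phi^m\in\Gamma$. We apply Section 2 with
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}^{m},\qquad \lambda=\Big(\frac{3+\sqrt5}{2}\Big)^m,\qquad \ell(x_1,x_2)=x_1+\frac{\sqrt5-1}{2}\,x_2 .
\]
Let $F=\langle a,b\rangle$, and let $H=F\cap\Gamma$, which has finite index in $F$. Put $\theta(w)=\psi w\psi^{-1}$ for $w\in F$. By Lemma \ref{relation}, $\theta(a)$ and $\theta(b)$ are positive words in $a$ and $b$. Both words begin with $a$, and $\theta(a)$ also ends with $a$.

For $w\in F$, the map $\alpha(w)$ is the translation by a vector $[w]$, and we abbreviate $\ell([w])$ to $\ell(w)$. Then $\ell:F\to\R$ is a homomorphism, and
\[
\ell(a)=1,\qquad \ell(b)>0,\qquad \ell(\theta(w))=\lambda\,\ell(w).
\]
Since $\Gamma$ is normal, $\psi_w=w\psi w^{-1}$ lies in $\Gamma$ for every $w\in F$. By Lemma \ref{affine}, $\hat\psi_w$ has linear part $A$. Let $u_w$ be its eigenfunction.

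\begin{lem}\label{family}
For all $w\in F$, $h\in H$ and $x\in\R^2$, we have
\begin{enumerate}
\item $u_{hw}=u_w\circ\hat h^{-1}$;
\item $u_{\theta(w)}=\lambda\, u_w\circ\hat\psi^{-1}$;
\item $u_w(x)+u_w(-x)=-2\ell(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The right sides of (1) and (2) lie in $\mathcal U$, because $\hat h$ and $\hat\psi$ have linear parts $I$ and $A$. They satisfy the eigenfunction equations for $\hat h\hat\psi_w\hat h^{-1}=\hat\psi_{hw}$ and $\hat\psi\hat\psi_w\hat\psi^{-1}=\hat\psi_{\theta(w)}$ respectively. So (1) and (2) follow from the uniqueness in Lemma \ref{franks}.

For (3), note that $\alpha(\psi_w^k)(x)=A^kx+[w]-A^k[w]$. Lemma \ref{affine} gives
\[
\ell\big(\hat\psi_w^k(x)\big)+\ell\big(\hat\psi_w^k(-x)\big)=2(1-\lambda^k)\,\ell(w).
\]
Divide by $\lambda^k$ and let $k\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Outline of the proof}
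We regard $w\mapsto u_w$ as a map on the Cayley graph of $F$, where the edge from $w$ to $ws$ has length $\ell(s)$. The substitution $\theta$ replaces each edge by a path that is $\lambda$ times as long. Because $\hat\psi$ preserves area, $\theta$ also multiplies the $L^2$ distances between the functions $u_w$ by exactly $\lambda$. An edge of maximal slope is therefore sent to a path along which the triangle inequality is an equality. The first and last edges of that path give the two invariances that Proposition \ref{obstruction} forbids.

\subsection{Edges of maximal slope}
An \emph{edge} is a pair $(w,s)$ with $w\in F$ and $s\in\{a,b\}$. Its \emph{slope} is the continuous periodic function
\[
\eta_{w,s}=\frac{u_w-u_{ws}}{\ell(s)} .
\]
Let $\|\cdot\|$ be the $L^2$ norm on $T$ for the measure induced by $\mu$. It is unchanged by composition with $\hat g$ for $g\in\Gamma$. By Lemma \ref{family}(1),
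\begin{equation}\label{equivariant}
\eta_{hw,s}=\eta_{w,s}\circ\hat h^{-1}\qquad\text{for }h\in H .
\end{equation}
Since $H$ has finite index in $F$, the norms $\|\eta_{w,s}\|$ take only finitely many values. Let $M$ be the largest, and call an edge \emph{maximal} if its slope has norm $M$.

\begin{lem}\label{maximum}
Let $(w,s)$ be a maximal edge. Write $\theta(s)=s_1\cdots s_N$ with $s_j\in\{a,b\}$, and put $w_j=\theta(w)s_1\cdots s_{j-1}$. Then
\[
\eta_{w_j,s_j}=\eta_{w,s}\circ\hat\psi^{-1}\qquad\text{for }1\le j\le N.
\]
In particular, all the edges $(w_j,s_j)$ are maximal.
\end{lem}

\begin{proof}
Put $\xi=\eta_{w,s}\circ\hat\psi^{-1}$ and $\xi_j=\eta_{w_j,s_j}$. Lemma \ref{family}(2) and a telescoping sum give
\[
\lambda\,\ell(s)\,\xi=u_{\theta(w)}-u_{\theta(ws)}=\sum_{j=1}^N\ell(s_j)\,\xi_j .
\]
So $\xi=\sum_j t_j\xi_j$, where the numbers $t_j=\ell(s_j)/(\lambda\ell(s))$ are positive and sum to $1$. As $\|\xi\|=M$ and $\|\xi_j\|\le M$,
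\[
\sum_j t_j\|\xi_j-\xi\|^2=\sum_j t_j\|\xi_j\|^2-\|\xi\|^2\le0 .
\]
Thus $\xi_j=\xi$ almost everywhere. These functions are continuous and $\mu$ has full support, so they agree everywhere.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\theta(a)$ and $\theta(b)$ begin with $a$, so Lemma \ref{maximum} shows that there is a maximal edge of the form $(w,a)$. Its slope is $\eta=u_w-u_{wa}$. For $r\in\{w,wa\}$, put
\[
h_r=\theta(r)r^{-1}=\psi\,\psi_r^{-1}.
\]
The first expression lies in $F$ and the second in $\Gamma$, so $h_r\in H$.

Now apply Lemma \ref{maximum} to $(w,a)$. Since $\theta(a)$ begins and ends with $a$, the first and last edges in that lemma are
\[
(\theta(w),a)=(h_ww,\,a)\qquad\text{and}\qquad(\theta(wa)a^{-1},a)=(h_{wa}w,\,a).
\]
By the lemma and \eqref{equivariant}, for both values of $r$ we have
\[
\eta\circ\hat\psi^{-1}=\eta\circ\hat h_r^{-1}=\eta\circ\hat\psi_r\circ\hat\psi^{-1}.
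\]
Hence $\eta$ is invariant under $\hat\psi_w$ and $\hat\psi_{wa}$. These two maps preserve $\mu$, fix $z$, and have eigenfunctions $u_w$ and $u_{wa}$. Finally, Lemma \ref{family}(3) gives
\[
\eta(x)+\eta(-x)=2\ell(wa)-2\ell(w)=2 .
\]
This contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{rem}
The only properties of area used above are that it is finite and positive on nonempty open sets. So Theorem \ref{main} also holds with area replaced by any finite Borel measure of full support on $D^2$.
\end{rem}

\begin{thebibliography}{Che21}

\bibitem[Che19]{Chen19}
L.~Chen, \emph{On the nonrealizability of braid groups by homeomorphisms}, Geom. Topol. \textbf{23} (2019), 3735--3749.

\bibitem[Che21]{Chen21}
L.~Chen, \emph{Non-realizability of the pure braid group as area-preserving homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{41} (2021); arXiv:2002.10918.

\bibitem[CM19]{CM}
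L.~Chen and V.~Markovic, \emph{Non-realizability of the Torelli group as area-preserving homeomorphisms}, arXiv:1904.09490.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[Fra70]{Fr}
J.~Franks, \emph{Anosov diffeomorphisms}, in Global Analysis, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970, 61--93.

\bibitem[FH07]{FH}
J.~Franks and M.~Handel, \emph{Complete semi-conjugacies for pseudo-Anosov homeomorphisms}, arXiv:0712.3069.

\bibitem[KR05]{KR}
C.~Kassel and C.~Reutenauer, \emph{Sturmian morphisms, the braid group $B_4$, Christoffel words and bases of $F_2$}, arXiv:math/0507219.

\bibitem[MT18]{MT}
K.~Mann and B.~Tshishiku, \emph{Realization problems for diffeomorphism groups}, arXiv:1802.00490.

\bibitem[Mar07]{Mar}
V.~Markovic, \emph{Realization of the mapping class group by homeomorphisms}, Invent. Math. \textbf{168} (2007), 523--566.

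\bibitem[ST16]{ST}
N.~Salter and B.~Tshishiku, \emph{On the non-realizability of braid groups by diffeomorphisms}, Bull. Lond. Math. Soc. \textbf{48} (2016); arXiv:1506.00941.

\end{thebibliography}

\end{document}
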